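\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cn}{{\mathbb C}^n}
\newcommand{\bn}{{\mathbb B}_n}
\newcommand{\inb}{\int_{\bn}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Pavlovi\'c--Zhu Theorem]
{A Short Proof of the Pavlovi\'c--Zhu Characterizations of Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlovi\'c and Zhu described the weighted Bergman spaces $A^p_\alpha$ of the
ball by integrals of $|f|^{p-q}$ times the $q$th power of a derivative of $f$,
where $0<q<p+2$. We prove their theorem in its full range from the sub-mean
value inequality, integration by parts, and two pointwise inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Write $H(\bn)$ for the holomorphic functions on the open unit ball
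$\bn\subset\cn$, and $dv$ for Lebesgue measure scaled so that $v(\bn)=1$.
Given $\alpha>-1$, put
$$dv_\alpha(z)=c_\alpha(1-|z|^2)^\alpha\,dv(z),\qquad v_\alpha(\bn)=1.$$
The Bergman space with exponent $p>0$ is
$A^p_\alpha=H(\bn)\cap L^p(dv_\alpha)$.

Let $\varphi_a$ be the standard involutive automorphism of $\bn$ that exchanges
$0$ and $a$. The complex gradient, radial derivative, and invariant gradient of
$f\in H(\bn)$ are
$$\nabla f=\Big(\frac{\partial f}{\partial z_k}\Big)_{k=1}^n,\qquad
Rf=\sum_{k=1}^nz_k\frac{\partial f}{\partial z_k},\qquad
\tn f(z)=\nabla(f\circ\varphi_z)(0).$$
Classically, each of them yields an equivalent norm on $A^p_\alpha$; see
Theorem 2.16 of \cite{zhu}. That fact is the case $q=p$ of the following theorem
of Pavlovi\'c and Zhu \cite[Theorem 2]{pz}.

\begin{thm}\label{main}
Let $p>0$, $\alpha>-1$, and $0<q<p+2$. For $f\in H(\bn)$ set
\begin{align*}
I_1(f)&=\inb|f|^p\,dv_\alpha,\\
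I_2(f)&=\inb|f|^{p-q}\left[(1-|z|^2)|Rf|\right]^q\,dv_\alpha,\\
I_3(f)&=\inb|f|^{p-q}\left[(1-|z|^2)|\nabla f|\right]^q\,dv_\alpha,\\
I_4(f)&=\inb|f|^{p-q}|\tn f|^q\,dv_\alpha.
\end{align*}
There is a constant $C=C(n,p,q,\alpha)$ such that
$$C^{-1}I_1(f)\le|f(0)|^p+I_k(f)\le CI_1(f),\qquad k=2,3,4.$$
In particular, $f\in A^p_\alpha$ exactly when one, and then each, of
$I_2(f)$, $I_3(f)$, $I_4(f)$ is finite.
\end{thm}

For $q\le p$, the comparison of $I_1$ with $I_2$ and $I_3$ was also obtained by
Avetisyan and Stevi\'c \cite{as}. Kwon \cite{kwon} treated the disk, with more
general weights and $f(0)=0$. The addendum \cite{pz2} records Kwon's work and
supplies details for two points in \cite{pz}.

The proof in \cite{pz} starts from two known cases, $q=p$ and $q=2$, quoting
Ouyang, Yang, and Zhao \cite{oyz} for the second. It then uses different methods
for $q<p$ and $q>p$. The first range is divided further, according to whether
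$p/q$ is an integer and whether $q\ge1$, and it requires the reproducing
formula, the Forelli--Rudin estimates, a boundedness criterion for integral
operators, and an embedding theorem.

Our aim is a proof that needs none of these results and treats all $q$ at once.
The cases $q=p$ and $q=2$ are proved along with the others. The main saving is
that the upper estimate does most of the work for the lower one. Indeed,
$I_2(f)$ is the $q$th moment of $(1-|z|^2)|Rf|/|f|$ with respect to
$|f|^p\,dv_\alpha$. Integration along radii bounds $I_1(f)$ by $|f(0)|^p$ and the
moments of orders $1$ and $p$. The upper estimate for the moment of order $p+1$
then lets us trade these two for a moment of any positive order.

Several ideas are borrowed. The plan of Section 2, which is to reduce a local
estimate to $q=2$ with a different $p$ and then average over automorphisms, is
that of \cite{pz}. Here the reduction is one pointwise inequality, and a cutoff
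function replaces the appeal to \cite{oyz}. The formula for $\Delta|f|^s$ is the
one behind the Hardy--Stein identity. Trading moments is Littlewood's device,
familiar from the proof of Khinchin's inequality. Our account of
\cite{as,kwon,pz2} rests on the abstract of \cite{as} and the opening of
\cite{pz2}, so individual steps below may have counterparts in those papers.

Constants $C$ depend only on $n,p,q,\alpha$ and may change from line to line;
$A\sim B$ means $C^{-1}B\le A\le CB$. All the integrals are taken to be $0$ when
$f\equiv0$. Otherwise the zeros of $f$ form a null set, which we ignore.

\section{The upper estimate}

In this section we show that
\begin{equation}\label{upper}
I_2(f)\le I_3(f)\le I_4(f)\le CI_1(f),\qquad 0<q<p+2.
\end{equation}

We use four basic facts about automorphisms, all in Section 2.2 of \cite{rudin}.
They preserve the measure $d\tau=(1-|z|^2)^{-n-1}dv$; those that fix $0$ are
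unitary; $-\varphi_a'(0)$ is multiplication by $1-|a|^2$ on the span of $a$ and
by $(1-|a|^2)^{1/2}$ on its orthogonal complement; and
\begin{equation}\label{mob}
1-|\varphi_a(z)|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\langle z,a\rangle|^2}.
\end{equation}
By the chain rule, the second and third facts give
\begin{equation}\label{grad}
|\tn(f\circ\varphi_a)|=|\tn f|\circ\varphi_a,\qquad
(1-|z|^2)|\nabla f|\le|\tn f|\le|\nabla f|.
\end{equation}
As $|Rf|\le|\nabla f|$, only the last inequality in (\ref{upper}) needs proof.

The sub-mean value inequality for $|f|^p$ bounds $f$ on $|z|\le5/8$, and
Cauchy's estimates then give
\begin{equation}\label{mean}
\max_{|z|\le1/2}\big(|f|+|\nabla f|\big)^p\le C\int_{|z|<3/4}|f|^p\,dv,
\qquad f\in H(\bn).
\end{equation}
From this we derive a local form of (\ref{upper}).

\begin{lemma}\label{local}
If $p>0$ and $0<q<p+2$, then every $f\in H(\bn)$ satisfies
$$\int_{|z|<1/4}|f|^{p-q}|\nabla f|^q\,dv\le C\int_{|z|<3/4}|f|^p\,dv.$$
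\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $p$ in $f$. So we may assume that the
maximum in (\ref{mean}) is $1$, and it suffices to bound the left side by a
constant. Put $s=\min(p,p+2-q)>0$ and $t=|\nabla f|/|f|$. On $|z|\le1/2$ we have
\begin{equation}\label{point1}
|f|^pt^q\le1+|f|^st^2.
\end{equation}
This is clear where $t\le1$, and where $t>1$ we have
$$|f|^pt^q=|\nabla f|^{p-s}\,|f|^s\,t^{q-p+s}\le|f|^st^2.$$

It remains to integrate $|f|^st^2$. For $\delta>0$ the function
$u_\delta=(|f|^2+\delta)^{s/2}$ is smooth, and its Euclidean Laplacian
$$\Delta u_\delta=s\,(|f|^2+\delta)^{s/2-2}(s|f|^2+2\delta)\,|\nabla f|^2$$
is nonnegative and tends to $s^2|f|^st^2$ almost everywhere as $\delta\to0$.
Fix a smooth $\chi\ge0$ that is supported in $|z|<1/2$ and equals $1$ on
$|z|<1/4$. By Fatou's lemma and integration by parts,
\begin{align*}
s^2\int_{|z|<1/4}|f|^st^2\,dv
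&\le\liminf_{\delta\to0}\inb\chi\,\Delta u_\delta\,dv\\
&=\inb|f|^s\Delta\chi\,dv\le\inb|\Delta\chi|\,dv.\qedhere
\end{align*}
\end{proof}

To finish the proof of (\ref{upper}), let $D(a,\rho)=\{z:|\varphi_a(z)|<\rho\}$
and apply Lemma~\ref{local} to $f\circ\varphi_a$. Since $dv\sim d\tau$ on
$|z|<3/4$, it follows from (\ref{grad}) and the invariance of $\tau$ that
$$\int_{D(a,1/4)}|f|^{p-q}|\tn f|^q\,d\tau\le C\int_{D(a,3/4)}|f|^p\,d\tau.$$
Integrate against $dv_\alpha(a)$. By (\ref{mob}), $z\in D(a,\rho)$ if and only if
$a\in D(z,\rho)$, so Fubini's theorem gives
$$\inb|f|^{p-q}|\tn f|^q\,v_\alpha\big(D(z,\tfrac14)\big)\,d\tau(z)
\le C\inb|f|^p\,v_\alpha\big(D(z,\tfrac34)\big)\,d\tau(z).$$
For $\rho=1/4$ and $\rho=3/4$, (\ref{mob}) also shows that
\begin{align*}
v_\alpha\big(D(z,\rho)\big)
&=c_\alpha\int_{|w|<\rho}(1-|\varphi_z(w)|^2)^{n+1+\alpha}\,d\tau(w)\\
&\sim(1-|z|^2)^{n+1+\alpha}.
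\end{align*}
Hence $I_4(f)\le CI_1(f)$.

\section{The lower estimate}

Since the exponent $q$ will now vary, we write $J_q(f)$ for $I_2(f)$:
$$J_q(f)=\inb t^q\,|f|^p\,dv_\alpha,\qquad
t=\frac{(1-|z|^2)|Rf(z)|}{|f(z)|}.$$
In this section we show that
\begin{equation}\label{lower}
I_1(f)\le C\left[|f(0)|^p+J_q(f)\right],\qquad q>0.
\end{equation}
The starting point is what integration along radii gives.

\begin{lemma}\label{ray}
If $p>0$ and $\alpha>-1$, then every $f\in H(\bn)$ satisfies
$$I_1(f)\le C\left[|f(0)|^p+J_1(f)+J_p(f)\right].$$
\end{lemma}

\begin{proof}
Let $M=\max_{|z|\le1/2}|f|^p$. For $|\zeta|=1$ and $1/2<r<1$, the function
$x\mapsto f(x\zeta)$ either vanishes identically or has finitely many zeros in
$[1/2,r]$. Therefore
$$|f(r\zeta)|^p\le M+p\int_{1/2}^r|f(x\zeta)|^{p-1}|Rf(x\zeta)|\,\frac{dx}x,$$
where the integrand is read as $0$ at the zeros of $f$. Integrate against
$dv_\alpha$ in polar coordinates and exchange the integrals in $r$ and $x$.
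Because
$$\frac1x\int_x^1r^{2n-1}(1-r^2)^\alpha\,dr\le Cx^{2n-1}(1-x^2)^{\alpha+1},
\qquad \tfrac12\le x<1,$$
the result is $I_1(f)\le M+CJ_1(f)$.

Next let $m=\max_{|z|\le1/2}|Rf|$. Since $Rf(0)=0$, the Schwarz lemma gives
$|Rf(xz)|\le mx$ for $|z|\le1/2$ and $0\le x\le1$. Thus
$$|f(z)-f(0)|\le\int_0^1|Rf(xz)|\,\frac{dx}x\le m,\qquad|z|\le\tfrac12.$$
By (\ref{mean}) applied to $Rf$, we have $m^p\le CJ_p(f)$, and so
$M\le C[|f(0)|^p+J_p(f)]$.
\end{proof}

We turn to (\ref{lower}). The quotient $(t+t^p)/(1+t^{p+1})$ tends to $0$ both
as $t\to0$ and as $t\to\infty$. So for each $\eps>0$ there is a constant
$K=K(\eps,p,q)$ with
\begin{equation}\label{point2}
t+t^p\le\eps\,(1+t^{p+1})+Kt^q,\qquad t\ge0.
\end{equation}
Integrate this against $|f|^p\,dv_\alpha$. By (\ref{upper}) with exponent $p+1$
we have $J_{p+1}(f)\le CI_1(f)$, so Lemma~\ref{ray} yields
$$I_1(f)\le C\left[|f(0)|^p+\eps I_1(f)+KJ_q(f)\right],$$
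with $C$ independent of $\eps$. The choice $\eps=1/(2C)$ proves (\ref{lower})
whenever $I_1(f)<\infty$.

In particular, for any $f\in H(\bn)$, (\ref{lower}) holds for the bounded
functions $f_h(z)=f(\sqrt{1-h}\,z)$, $0<h<1/2$. Fatou's lemma gives
$I_1(f)\le\liminf_{h\to0}I_1(f_h)$, so (\ref{lower}) will hold for $f$ once we
know that
\begin{equation}\label{dil}
\liminf_{h\to0}J_q(f_h)\le CJ_q(f).
\end{equation}
Put $\gamma=\alpha+q>-1$ and $y=1-|z|^2$. As $R(f_h)=(Rf)_h$, a change of
variables gives
$$J_q(f_h)=\frac{c_\alpha}{(1-h)^{n+\gamma}}
\int_{y>h}|f|^{p-q}|Rf|^q\,(y-h)^\gamma\,dv.$$
If $\gamma\ge0$, then $(y-h)^\gamma\le y^\gamma$, and (\ref{dil}) follows.
If $\gamma<0$, then $(y-h)^\gamma$ increases with $h$, so
$$\frac1\delta\int_0^{\min(\delta,y)}(y-h)^\gamma\,dh
\le\frac1y\int_0^y(y-h)^\gamma\,dh=\frac{y^\gamma}{\gamma+1}.$$
By Fubini's theorem, the mean of $J_q(f_h)$ over $0<h<\delta$ is then at most
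$CJ_q(f)$ for every $\delta<1/2$, and (\ref{dil}) follows again.

This establishes (\ref{lower}). Together with (\ref{upper}) and the bound
$|f(0)|^p\le CI_1(f)$ from (\ref{mean}), it proves Theorem~\ref{main}. \qed

\section{Further Remarks}

The hypothesis $q<p+2$ served only to make $s$ positive in Lemma~\ref{local}.
Pavlovi\'c and Zhu showed with $f(z)=z_1$ that it cannot be relaxed. A translate
of their example covers the radial derivative as well. If $f(z)=z_1-1/2$, then
near $(1/2,0,\dots,0)$ the integrand of $I_2(f)$ is comparable to
$|z_1-1/2|^{p-q}$. For $q\ge p+2$ this makes $I_2(f)$, $I_3(f)$, and $I_4(f)$
infinite, although $f$ is bounded.

The lower estimate, by contrast, holds for every $q>0$, and its proof shows why
$q$ is immaterial there. In (\ref{point2}) one may replace $t^q$ by the indicator
function of $[c,\infty)$, provided $c=c(\eps,p)>0$ is small. Consequently there
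are $c,C>0$, depending only on $n,p,\alpha$, such that
$$\inb|f|^p\,dv_\alpha\le
C\left[|f(0)|^p+\int_{\{(1-|z|^2)|Rf|\ge c|f|\}}|f|^p\,dv_\alpha\right]$$
for every $f\in A^p_\alpha$.

\begin{thebibliography}{99}
\bibitem{as} K. Avetisyan and S. Stevi\'c, Equivalent conditions for Bergman
space and Littlewood--Paley type inequalities, {\it J. Comput. Anal. Appl.}
{\bf 9} (2007), 15--28.
\bibitem{kwon} E. G. Kwon, Quantities equivalent to the norm of a weighted
Bergman space, {\it J. Math. Anal. Appl.} {\bf 338} (2008), 758--770.
\bibitem{oyz} C. Ouyang, W. Yang, and R. Zhao, Characterizations of Bergman
spaces and Bloch space in the unit ball of $\cn$, {\it Trans. Amer. Math. Soc.}
{\bf 347} (1995), 4301--4313.
\bibitem{pz} M. Pavlovi\'c and K. Zhu, New characterizations of Bergman spaces,
{\it Ann. Acad. Sci. Fenn. Math.} {\bf 33} (2008), 87--99; arXiv:math/0612531.
\bibitem{pz2} M. Pavlovi\'c and K. Zhu, Addendum to ``New characterizations of
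Bergman spaces'', {\it Ann. Acad. Sci. Fenn. Math.} {\bf 34} (2009), 315--317.
\bibitem{rudin} W. Rudin, {\it Function Theory in the Unit Ball of $\cn$},
Springer-Verlag, New York, 1980.
\bibitem{zhu} K. Zhu, {\it Spaces of Holomorphic Functions in the Unit Ball},
Springer-Verlag, New York, 2005.
\end{thebibliography}
\end{document}
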